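# Equisingularity of normal surface singularities via the Hodge index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**
We give a short proof of Hennings' numerical criterion for the equisingularity, in terms of the Nash transformation, of a family of normal surface singularities. Its main step is an inequality that follows from the Hodge index theorem. The same inequality also leads to his criterion for Whitney regularity.

## 0 Introduction

Let $X\subseteq B\times D$, $B\subseteq\mathbb C^N$, be a flat family of normal surfaces $X_t$ over a disc $D$, with critical set $C=\{0\}\times D$. Then $X$ is normal and Cohen–Macaulay. All assertions concern the germ at $o=(0,0)$. For a general linear form $\ell$ on $\mathbb C^N$ put $X_H=X\cap\{\ell=0\}$. Hennings [He] studies the following conditions.

(1) The fibres of the relative Nash transformation $\hat X\to X$ have dimension $\le 1$.

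(2) The relative Nash transformation of $X_H$ has finite fibres.

(3) The multiplicity $m(X_t,0)$ is constant.

His main theorem (Theorem 1 below) characterizes their conjunction by three numerical invariants. One direction of his proof uses Kato's Riemann–Roch theorem, generalized multiplicities, Rees' theorem on reductions and specialization of integral dependence. The other passes through Whitney regularity and the integral closure of modules.

The proof given here uses none of these. On a resolution of $X$ we write down a number that does not change when the line bundle is twisted by an exceptional divisor. For a suitable twist, the Hodge index theorem determines its sign. The converse comes from Ehresmann's theorem and the Gysin sequence. The hyperplane section is treated with the Buchweitz–Greuel formula for curves. The whole argument is contained in Sections 1 and 2 and the dimension count A.1.1. It gives slightly more than [He]: condition (1) by itself is equivalent to the constancy of the Chern number of the Nash bundle.

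Section 3 applies the same inequality to Hennings' second theorem, on Whitney regularity. Here we also need the existence of canonical modifications of threefolds, but no projective compactification.

Semicontinuity of self-intersection numbers is a known phenomenon; see [KSB, §2] and [Ko2, §§2–3]. Rangachev [Ra] relates the variation of local volumes to vertical components. Hennings himself remarks, without details, that the methods of [KSB, 2.20, 2.22] apply to Theorem 1, so the idea of treating both theorems alike is his. For the Hodge index theorem in a local setting, compare [BdFF, Appendix]. The results on curves go back to [BG] and [BGG], and fibring by a linear form without polar curve is a classical technique of Lê and Teissier.

## 1 The local self-intersection of the Nash bundle

Cohomology has rational coefficients, and line bundles are written additively. Let $S$ be a resolution of a good representative of a normal surface singularity, with exceptional set $E$. The intersection form on the components of $E$ is negative definite [Mu]. So for each $\mathbb Q$-line bundle $L$ on $S$ there is a unique rational cycle $z$ supported on $E$ that has the same degree as $L$ on every component. Put
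$$q(L)=z\cdot z\le 0 .$$
This number is unchanged by pullback to a higher resolution. For a rational cycle $F$ supported on $E$,
$$q(L+F)=q(L)+(2L+F)\cdot F. \tag{1.1}$$
Since $S$ retracts onto $E$, the class of $z$ in $H^2(S)$ is $c_1(L)$. Hence
$$c_1(L)=0\quad\text{in } H^2(S-E). \tag{1.2}$$

If $S$ dominates the Nash transform, the Gauss map extends to a morphism from $S$ to the Grassmannian $G$ of planes in $\mathbb C^N$. Let $T$ be the tautological bundle on $G$, and let $\hat K$ be the pullback of the very ample bundle $\Lambda^2T^*$. The invariant of [He] is
$$\hat K^2=q(\hat K).$$
Equivalently, it is the degree of the square of a compactly supported lift of $c_1(T^*)$, since $z$ defines such a lift. For the singularity $(X_t,0)$ we denote it by $\hat K_t^2$.

## 2 The fibres of the relative Nash transformation

Choose a projective resolution $\pi:Y\to X$ that dominates $\hat X$ and is an isomorphism over $X-C$, such that $\pi^{-1}(C)$ and $\pi^{-1}(C\cup X_0)$ are divisors with simple normal crossings. After shrinking $D$, the fibre $Y_t$ is a resolution of $X_t$ for $t\neq0$, and $\pi^{-1}(C)$ has two kinds of components:

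- smooth projective surfaces $V_i$ lying over $o$;
- surfaces $Z_j$ that are proper and surjective over $D$ and smooth over $D-\{0\}$.

As a divisor,
$$Y_0=S+V,\qquad V=\sum m_iV_i,\quad m_i>0,$$
where $S$ is a resolution of $X_0$. For a $\mathbb Q$-line bundle $L$ on $Y$ and a fixed $t\ne0$ put
$$\delta(L)=q(L|Y_t)-q(L|S)-L^2\cdot V .$$
The Lemma at the end of this section says that $\delta(L)\ge0$, with equality if $c_1(L)$ vanishes on $X-C$.

We shall use a representative adapted to a linear form $\ell$ that has no critical points on $X_0-\{0\}$. Choose a small sphere $\|x\|=\varepsilon$ transversal to the curve $X_0\cap\{\ell=0\}$. Choose a disc $\Delta$ about $0$, and then $D$, so small that all fibres of $(\ell,t)$ over $\Delta\times D$ are transversal to this sphere. We call $X\cap\{\|x\|<\varepsilon,\ \ell\in\Delta\}$ the *tube*. On it, the family of curves $(\ell,t):X\to\Delta\times D$ is differentiably trivial near the sphere.

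We also need the formula of Buchweitz and Greuel [BG, §4.2].

**(BG)** In a flat family of reduced curves, compact with boundary and differentiably trivial near the boundary, the Euler characteristic of a fibre minus the sum of its Milnor numbers is constant.

Let $\mu^{(2)}(X_t,0)$ be the Milnor number of a general hyperplane section of $(X_t,0)$. As in [He], the generality of $\ell$ includes the equalities $\mu(X_{H,t},0)=\mu^{(2)}(X_t,0)$ and $m(X_{H,t},0)=m(X_t,0)$ for all small $t$.

**Theorem 1** ([He, Satz 1]): The following are equivalent.

a) Conditions (1), (2) and (3) hold.

b) The numbers $m(X_t,0)$, $\mu^{(2)}(X_t,0)$ and $\hat K_t^2$ are constant.

Moreover, (1) holds if and only if $\hat K_t^2$ is constant.

Proof: Let $L$ be the pullback of $\Lambda^2T^*$ under $Y\to\hat X\to G$. On $S$ and on $Y_t$ this map extends the Gauss map of the fibre, so
$$\hat K_t^2-\hat K_0^2=L^2\cdot V+\delta(L). \tag{2.1}$$
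We have $L^2\cdot V_i\ge0$, with strict inequality exactly when the image of $V_i$ in $G$ is a surface. The fibre $\hat X_o$ is the image of $\pi^{-1}(o)$, which consists of the $V_i$ and some curves. Therefore (1) is equivalent to $L^2\cdot V=0$.

*Step 1: If $\hat K_t^2$ is constant, then (1) holds.* By the Lemma, both terms on the right of (2.1) are nonnegative, so both vanish.

*Step 2: If (1) holds, then $\hat K_t^2$ is constant.* By (2.1) and the Lemma, it suffices to show that $c_1(L)$ vanishes on $X-C$ for some representative. It vanishes on $X_0-\{0\}$ by (1.2). We show that the restriction map is injective.

The linear forms that vanish on some plane belonging to $\hat X_o$ form a set of dimension at most $1+(N-2)<N$. So near $o$ a general $\ell$ has no critical point on any $X_t-\{0\}$. In other words, $(\ell,t)$ is a submersion on $X-C$. Pass to the tube and put
$$U=X-X_H,\qquad \Sigma=X_H-C.$$
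Let $U_0,\Sigma_0$ be their parts over $t=0$. The smooth hypersurface $\Sigma$ of $X-C$ is transversal to $X_0-\{0\}$, so restriction gives a map of exact Gysin sequences
$$\begin{array}{ccccccc}
H^1(U)&\to&H^0(\Sigma)&\to&H^2(X-C)&\to&H^2(U)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^1(U_0)&\to&H^0(\Sigma_0)&\to&H^2(X_0-\{0\})&\to&H^2(U_0).
\end{array}$$
By Ehresmann's theorem for manifolds with boundary, $U$ is a fibre bundle over $(\Delta-\{0\})\times D$. Hence the two outer arrows are isomorphisms.

Every irreducible component of a curve $X_{H,t}$ reaches the sphere, because $\mathbb C^N$ contains no compact curve. Near the sphere the family is trivial. Thus every connected component of $\Sigma$ meets $\Sigma_0$, and the second arrow is injective. By the four lemma, so is the third.

*Step 3: The hyperplane section.* Both a) and b) now imply (1) and (3), and by Step 2 the family $X_H$ has critical set $C$. It remains to prove the following claim: if $X_H$ has critical set $C$ and $m=m(X_t,0)$ is constant, then (2) is equivalent to the constancy of $\mu(X_{H,t},0)$.

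Since $X$ is Cohen–Macaulay, $X_H$ is a flat family of reduced curves. Let $u$ be a second general linear form. On a suitable representative, $(u,t):X_H\to\Delta'\times D$ is finite of degree $m$, where $\Delta'$ is a disc, and $u$ has no critical point on $X_{H,0}-\{0\}$. The local degree of $u$ at $0\in X_{H,t}$ is at least the multiplicity $m$. So $0$ is the only zero of $u$ on $X_{H,t}$.

Let $r_t$ be the number of critical points of $u$ on $X_{H,t}-\{0\}$, counted with multiplicity. The Riemann–Hurwitz formula over $\Delta'-\{0\}$ gives $\chi(X_{H,t})=1-r_t$. By (BG),
$$\mu(X_{H,0},0)-\mu(X_{H,t},0)=r_t .$$
Now apply A.1.1 to the relative Nash transform of $X_H$, a surface in $X\times\mathbb P(\ker\ell)$. It shows that (2) holds exactly when $r_t=0$ for general $u$ and all small $t$. ∎

**Lemma:** (Semicontinuity of the local self-intersection)

Every $\mathbb Q$-line bundle $L$ on $Y$ satisfies $\delta(L)\ge0$. If $c_1(L)=0$ in $H^2(X-C)$, then $\delta(L)=0$.

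Proof: (i) Let $F$ be a $\mathbb Q$-divisor supported on $\pi^{-1}(C)$. By (1.1),
$$\delta(L+F)-\delta(L)=(2L+F)\cdot F\cdot(Y_t-S-V)=0 .$$
The last equality holds because $Y_t-Y_0$ restricts to a trivial bundle on each $V_i$, and to the difference of two homologous compact fibres on each $Z_j$. We may therefore twist $L$ by any such $F$.

(ii) The kernel of $H^2(Y)\to H^2(Y-\pi^{-1}(C))$ is spanned by the classes of the components of $\pi^{-1}(C)$. So if $c_1(L)$ vanishes on $X-C$, some twist of $L$ has $c_1=0$ on $Y$. This gives $\delta(L)=0$.

(iii) Now let $L$ be arbitrary. The curves $Z_j\cap Y_t$ are exceptional and have no common components, so their intersection matrix is negative definite. Twisting by a combination of the $Z_j$, we arrange that $L\cdot(Z_j\cap Y_t)=0$ for all $j$. As $Z_j$ is irreducible, monodromy permutes the components of $Z_j\cap Y_t$ transitively. Thus $L$ has the same degree on each of them, and this degree is zero. Hence $q(L|Y_t)=0$.

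(iv) Let $A$ be a $\pi$-ample line bundle. For $W=\sum w_im_iV_i$, the relations $A\cdot V_i\cdot(S+V)=0$ give, as in Zariski's lemma,
$$A\cdot W^2=-\sum_i w_i^2\,m_i\,(A\cdot V_i\cdot S)-\sum_{i<k}(w_i-w_k)^2\,m_im_k\,(A\cdot V_i\cdot V_k).$$
Since $X$ is normal, $Y_0$ is connected, so this expression is negative for $W\neq0$. The matrix $(A\cdot V_i\cdot V_k)$ is therefore invertible. Twisting by a combination of the $V_i$, which does not affect $L|Y_t$, we arrange that $L\cdot A\cdot V_i=0$ for all $i$. The Hodge index theorem on $V_i$ now gives $L^2\cdot V_i\le0$. Consequently
$$\delta(L)=-q(L|S)-L^2\cdot V\ge0. \qquad ∎$$

## 3 Numerical conditions for Whitney regularity

Let $K_t$ be the canonical bundle and $E_t$ the exceptional set of the minimal resolution of $(X_t,0)$, and put $K_t^2=q(K_t)$. We work in the tube of a general $\ell$. Such an $\ell$ has no critical points on $X_0-\{0\}$, by the dimension count of Step 2 applied to the Nash transform of $X_0$.

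Suppose first that $K_t^2$ is constant. We recover the simultaneous resolution of [KSB, §2] from the Lemma. By finite generation of the relative canonical algebra [DHP, Th. 1.3, 1.4], $X$ has a canonical modification $X^c\to X$. This is a projective modification, isomorphic over $X-C$, such that $K_{X^c}$ is relatively ample and $X^c$ has canonical singularities. In particular $X^c$ is Cohen–Macaulay.

Choose $Y$ to dominate $X^c$ as well, and let $L$ denote the pullbacks of $K_{X^c}$. For small $t\ne0$, the fibre $X^c_t$ has only rational double points and a relatively ample canonical bundle. Hence $q(L|Y_t)=K_t^2$.

Let $S^c\subseteq X^c$ be the strict transform of $X_0$, let $\bar S$ be its normalization, and let $S'$ be the minimal resolution of $\bar S$. The divisor $X^c_0$ is principal and contains $S^c$ with multiplicity one. Adjunction [Ko1, §4.1] therefore gives
$$L|\bar S=K_{\bar S}+\mathrm{Diff}.$$
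Here $\mathrm{Diff}$ is an effective $\mathbb Q$-divisor over $o$ whose support contains every curve lying over the singular locus of $S^c$. On $S'$ we obtain
$$L=K_{S'}+P_1,\qquad K_{S'}=K_0+P_2,$$
with exceptional cycles $P_1,P_2\ge0$. The cycle $P_1$ is effective because it pushes forward to $\mathrm{Diff}$ and $K_{S'}$ is nef over $\bar S$. With $P=P_1+P_2$, the Lemma and (1.1) give
$$0=K_t^2-K_0^2\ \ge\ L^2\cdot V+L\cdot P+K_0\cdot P .$$
As $L$ and $K_0$ are relatively nef, all three terms vanish. Then $P^2=(L-K_0)\cdot P=0$, so $P=0$.

From $L^2\cdot V=0$ we get $X^c_0=S^c$. This surface is Cohen–Macaulay, and it is regular in codimension one because $\mathrm{Diff}=0$. So it is normal. Since $P_1=0$, its singularities are rational double points. By the theorem of Brieskorn and Tjurina [KM, Th. 4.28], after a finite base change the minimal resolutions of the $X^c_t$ form a smooth family. They are also the minimal resolutions of the $X_t$. By Ehresmann's theorem,
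$$\chi(X_t)-1+\chi(E_t)\quad\text{is constant.} \tag{3.1}$$

Next we compute $\chi(X_t)$ from $\ell:X_t\to\Delta$. By (BG), every fibre of $(\ell,t)$ has Euler characteristic $c+\sum\mu$, with $c$ independent of the fibre. Hence
$$\chi(X_t)=c+\mu^{(2)}(X_t,0)+n_t, \tag{3.2}$$
where $n_t$ is the sum of the Milnor numbers of the critical points of $\ell$ on $X_t-\{0\}$.

Suppose that $\chi(E_t)$, $\mu^{(2)}(X_t,0)$ and $m(X_t,0)$ are also constant. Then (3.1) and (3.2) give $n_t=n_0=0$. In particular $X_H$ has critical set $C$. By Step 3, a general $u$ has neither zeros nor critical points on $X_{H,t}-\{0\}$. By A.2.1, the pair $(X-C,C)$ is Whitney regular.

Conversely, let $(X-C,C)$ be Whitney regular. We use three classical facts.

- The multiplicity of a normal slice is constant along a Whitney stratum ([Hi], [T, Ch. V]). So $m(X_t,0)$ is constant.
- The topological type of the complex link is constant along a connected Whitney stratum [GM, II.2.3]. At $(0,t)$ it is the Milnor fibre of a general linear form on $(X_t,0)$, with Euler characteristic $1-\mu^{(2)}(X_t,0)$ by (BG). So $\mu^{(2)}(X_t,0)$ is constant.
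- The oriented link of a normal surface singularity determines the weighted graph of its minimal good resolution [N, Th. 2].

Condition (b) makes $(\|x\|^2,t)$ a proper submersion on $X-C$ near $C$, so the oriented links of the $(X_t,0)$ agree. Their graphs therefore agree. The graph determines the intersection form, the canonical degrees and the Euler characteristic of the exceptional set. It thus determines the successive contractions of curves with $E^2=K\cdot E=-1$ that lead to the minimal resolution. Each contraction raises $q(K)$ by one and lowers the Euler characteristic by one. So $K_t^2$ and $\chi(E_t)$ are constant. This proves:

**Theorem 2** ([He, Satz 2]): The pair $(X-C,C)$ is Whitney regular if and only if
$$K_t^2,\quad \chi(E_t),\quad \mu^{(2)}(X_t,0),\quad m(X_t,0)$$
do not depend on $t$.

## Appendix 1: Fibre dimension and linear sections

The following is the usual dimension count for polar varieties, cf. [T].

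**A.1.1:** Let $Z\subseteq X\times\mathbb P^n$ be a closed analytic set of pure dimension $d\le n+1$ with no component over $C$, and let $Z_o$ be its fibre over $o$. Let $\Lambda\subseteq\mathbb P^n$ be a general linear subspace of codimension $d-1$. Then $\dim Z_o\le d-2$ if and only if $Z\cap(X\times\Lambda)$ has no points over $X-C$ near $o$.

Proof: If $\dim Z_o\le d-2$, then $\Lambda$ misses $Z_o$, and by properness it misses the nearby fibres. Otherwise $\Lambda$ meets $Z_o$, and at a common point $Z\cap(X\times\Lambda)$ has dimension at least one. The part of $Z$ over $C$ has dimension at most $d-1$, so a general $\Lambda$ cuts it in a discrete set. Hence there are points of the intersection over $X-C$ arbitrarily near $o$. ∎

## Appendix 2: A criterion for Whitney regularity

This appendix is needed only for Theorem 2. The criterion is a form of Teissier's [T, Ch. V], and the extension argument at the end follows [He, Anhang 1].

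**A.2.1:** Suppose that for general $\ell$ and $u$, near $o$, the form $\ell$ has no critical points on $X_t-\{0\}$, and $u$ has neither zeros nor critical points on $X_{H,t}-\{0\}$. Then $(X-C,C)$ is Whitney regular.

Proof: Let $R\subseteq X\times\mathbb P(\mathbb C^{N*})\times\mathbb P(\mathbb C^N)$ be the closure of the set of triples
$$((x,t),[\xi],[y])\quad\text{with}\quad x\ne0,\quad \xi|T_xX_t=0,\quad [y]=[x].$$
It is irreducible of dimension $N$. We first show that $\dim R_o\le N-2$.

By A.1.1 for the relative conormal space, a general $[\ell]$ does not occur as a value of $[\xi]$ on $R_o$. By A.1.1 for the relative Nash transform of $X_H$ and for its blow-up along $C$, the tangent lines of the $X_{H,t}$ have finitely many limits $\lambda$ at $o$, and the secants $[x]$ have finitely many limits $\sigma$.

Suppose that $R_o$ has a component of dimension $N-1$. Then $[y]$ is not constant on it, since $[\xi]$ omits a value. So $R_o\cap\{\ell(y)=0\}$ has dimension at least $N-2$. For general $\ell$, no component of $R\cap\{\ell(y)=0\}$ lies over $C$, so every point of this set is a limit of points over $X_H-C$. Therefore $R_o\cap\{\ell(y)=0\}$ lies in the finite union of the spaces $\mathbb P(\lambda^\perp)\times\{\sigma\}\cong\mathbb P^{N-2}$. By dimension it contains one of them. But $\ell\in\lambda^\perp$, which is a contradiction.

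The conormal vectors of $X-C$ are the forms $\xi-\theta\,dt$, where $\xi|T_xX_t=0$ and $\theta$ is defined by $\xi|TX=\theta\,dt$. On the normalization of $R$, in the chart $\xi_i\ne0$, $y_j\ne0$, the function $\theta/(\xi_ix_j)$ is holomorphic off the divisor $x_j=0$. This divisor is the preimage of $C$. Since $\dim R_o\le N-2$, each of its components dominates $D$.

At a general point of such a component there are thus coordinates $(s,t,\dots)$ in which $x_j$ is a unit times a power of $s$. As $x=x_j\cdot y/y_j$, the derivative $\partial x/\partial t$ is divisible by $x_j$. So is $\theta=\xi(\partial x/\partial t)$. Hence $\theta/(\xi_ix_j)$ is holomorphic in codimension one, and by normality on the whole chart.

Since $R_o$ is compact, it follows that $|\theta|\le \mathrm{const}\cdot\|x\|\,\|\xi\|$ near $o$. This is Verdier's condition (w), which implies Whitney's conditions [V, Th. 1.5]. ∎
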